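# Student-Teacher Games for Collection without Exponentiation

Claude

*Autonomous unpublished manuscript*

## Abstract

Wilkie and Paris asked whether $I\Delta_0+\neg\exp$ proves the collection scheme $B\Sigma_1$. Kołodziejczyk conjectured that the expected negative answer has no relativising proof: some consistent, recursively axiomatised $\Pi_1$ theory with an oracle predicate derives the whole scheme from $\neg\exp$. He proved this for each finite fragment separately. Following the treatment of bounded replacement by Ježil and Tsintsilidas, we measure collection by the rounds and parallel queries of a Student-Teacher game. All our results are unconditional.

(a) Kołodziejczyk's conjecture is true. The theory can even be chosen so that each of its models of $\neg\exp$ has a proper end extension satisfying bounded induction.

(b) An instance of collection follows from $\neg\exp$ exactly when some Student provably wins its game. Relative to a suitable oracle, two rounds suffice for all instances. Relative to no oracle does one round suffice, even with polynomially many parallel queries.

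(c) There is an oracle relative to which, for every $k$, the linear-time hierarchy contains $\Sigma_k\text{-}\mathsf{TIME}(f^{O(1)})$ for some fractional-exponential $f$. Kołodziejczyk asked for this oracle as well.

(d) Our main tool is a fixed-point lemma: bounded-depth formulas can have their values encoded in their own inputs, by an encoding that is itself computed in bounded depth.

## 1 Introduction

### 1.1 Context and Motivation

The scheme $B\Sigma_1$ consists of the sentences
$$\mathsf{Coll}_\theta:=\forall u,p\,\big[\forall x\le u\,\exists y\,\theta(x,y,p)\to\exists w\,\forall x\le u\,\exists y\le w\,\theta(x,y,p)\big]$$
for bounded $\theta$. It is unprovable in $I\Delta_0$, but the known proofs of this use objects of exponential size. Wilkie and Paris [WP89] asked whether it becomes provable when exponentiation is assumed not to be total. A negative answer is known under several complexity assumptions [WP89, Fer94, AKP12]. The unconditional question is open.

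Kołodziejczyk [Koł16] proposed an explanation. Call $f=O(2^n)$ *fractional-exponential* if some finite iterate of $f$ is at least $2^n$, and consider the statement

> (♠) for every $k$ there is a fractional-exponential $f$ with $\Sigma_k\text{-}\mathsf{TIME}(f^{O(1)})\subseteq\mathsf{LinH}$.

He showed that (♠), with non-decreasing time-constructible $f$, gives a positive answer over the true $\Pi_1$ sentences. He then conjectured that the problem has a relativisation barrier.

**Conjecture** [Koł16, Section 4]. *Let $\alpha$ be a new unary predicate. There is a consistent, recursively axiomatised $\Pi_1(\alpha)$ theory $T\supseteq I\Delta_0(\alpha)$ such that $T+\neg\exp\vdash B\Sigma_1(\alpha)$.*

He described an oracle for (♠) as the ideal route to it. To our knowledge, the best result so far is his theorem that each finite fragment of $B\Sigma_1(\alpha)$ has such a theory. Its proof combines a switching lemma of Håstad [Hås87] with a coding method of Heller, and places one level of the exponential hierarchy $\mathsf{EH}$ inside $\mathsf{LinH}$. These oracles cannot be merged, because $\mathsf{EH}\ne\mathsf{LinH}$ relative to every oracle.

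Our starting point is the work of Ježil and Tsintsilidas [JT26]. Building on [KPT91, CT06], they match replacement and induction schemes with Student-Teacher games, and separate theories by showing that an extra round is worth more than many parallel queries. We use such a correspondence in the opposite direction, obtaining proofs by constructing Students. A second round lets the Student use a large number supplied by the Teacher. The oracle therefore has to provide much less than a containment of complexity classes.

**Our Contributions.**

1. **Solution of the conjecture.** One theory handles all instances of collection. The unrelativised Wilkie–Paris problem remains open.
2. **The number of rounds.** Two is the least number of rounds that suffices for all instances relative to some oracle.
3. **An oracle for (♠).** Relative to it, $\mathsf{PH}=\mathsf{LinH}$ in particular.

### 1.2 Our results

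#### 1.2.1 Student-Teacher Games

Fix $\theta(x,y,p)\in\Delta_0(\alpha)$ and put
$$\mathsf{Goal}(a,u,p,w):=\forall x\le u\,\exists y\le w\,\theta(x,y,p)\ \lor\ \exists v\le w\,(v=2^a).$$

**Definition 1.1** (Collection game). An *$r$-round Student* for $\theta$ consists of a constant $k$ and $\Delta_0(\alpha)$ formulas $\sigma_1,\dots,\sigma_r$. The input is $(a,u,p)$. In round $i$ the Student asks the least $x\le u$ satisfying $\sigma_i(x,a,u,p,y_1,\dots,y_{i-1})$, or $0$ if there is none. The Teacher must answer with some $y_i$ such that $\theta(x,y_i,p)$. The Student wins if the Teacher cannot answer, or if $\mathsf{Goal}$ holds for
$$w=(a+u+p+2+y_1+\dots+y_r)^k.$$
The Student is *winning* if it wins every play on every input. This is a $\Pi_1(\alpha)$ sentence.

A *parallel one-round Student* consists of a constant $k$ and a $\Delta_0(\alpha)$-definable function $s(a,u,p,i)\le u$. It asks the values for all $i<|a+u+p+2|^k$ at once, and $w$ is formed in the same way from all the answers.

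**Theorem 1.2.** *There is an oracle relative to which every $\theta$ has a winning two-round Student. The Student can be computed from $\theta$.*

The second round cannot be traded for parallelism.

**Theorem 1.3.** *Relative to every oracle, including the empty one, some $\theta$ has no winning parallel one-round Student.*

#### 1.2.2 Witnessing with Student-Teacher Games

The game captures provability exactly. For parameter-free collection over the true $\Pi_1$ sentences, a different computational characterisation appears in [CFL14].

**Theorem 1.4.** *Let $T\supseteq I\Delta_0(\alpha)$ be a $\Pi_1(\alpha)$ theory. Then $T+\neg\exp\vdash\mathsf{Coll}_\theta$ if and only if there is a Student for $\theta$ which $T$ proves to be winning.*

#### 1.2.3 Solutions to Kołodziejczyk's Problems

**Theorem 1.5.** *There is a consistent, recursively axiomatised $\Pi_1(\alpha)$ theory $T\supseteq I\Delta_0(\alpha)$ such that $T+\neg\exp\vdash B\Sigma_1(\alpha)$.*

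The same oracle gives a stronger model-theoretic statement.

**Theorem 1.6.** *There is a consistent, recursively axiomatised $\Pi_1(\alpha)$ theory $T'\supseteq I\Delta_0(\alpha)$ such that every model of $T'+\neg\exp$ has a proper end extension to a model of $I\Delta_0(\alpha)$.*

Both theories hold in an expansion of $\mathbb N$. They are therefore consistent with $\neg\exp$, as a cut $a^{\mathbb N}$ in an elementary extension shows. A second construction gives the oracle for (♠).

**Theorem 1.7.** *There is an oracle $\mathcal O$ such that for every $k$ there is a fractional-exponential $f$ with $\Sigma_k\text{-}\mathsf{TIME}^{\mathcal O}(f^{O(1)})\subseteq\mathsf{LinH}^{\mathcal O}$.*

Both constructions must encode infinitely many levels of alternation, and each level can read the codes of all the others. We resolve this by elimination. Lemma 3.2 expresses the code of the first level as a bounded-depth function of the remaining codes. After substitution the second level still has bounded depth, so the step can be repeated.

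### 1.3 Open Problems

By Theorem 1.4, a formula with no winning Student in the unrelativised game would answer the Wilkie–Paris question. Theorem 1.3 treats one round. By Theorem 1.2, the next case needs a non-relativising argument.

**Open Problem.** Is there a $\Delta_0$ formula with no winning two-round Student?

### 1.4 Organisation

1. Section 2 fixes notation.
2. Section 3 proves the fixed-point lemma.
3. Section 4 proves Theorems 1.2 and 1.3.
4. Section 5 proves Theorem 1.4.
5. Section 6 proves Theorems 1.5 and 1.6.
6. Section 7 proves Theorem 1.7.
7. Appendix A proves the switching lemma and a growth estimate.

## 2 Preliminaries

See [HP93] for background. Logarithms are binary and $|x|$ is the binary length of $x$. The class $\Delta_0(\alpha)$ consists of the bounded formulas of $\{0,1,+,\cdot,<,\alpha\}$. The relation $v=2^a$ is $\Delta_0$, and $\exp$ is the sentence $\forall a\,\exists v\,(v=2^a)$.

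An *oracle* $\mathcal O\subseteq\mathbb N$ interprets $\alpha$. The $\Delta_0(\alpha)$-definable relations are exactly those in $\mathsf{LinH}^{\mathcal O}=\bigcup_k\Sigma_k\text{-}\mathsf{TIME}^{\mathcal O}(O(n))$. This is Wrathall's theorem [Wra78]; oracle answers are guessed and then checked with a universal quantifier. Replacing $O(n)$ by $2^{O(n)}$ defines $\mathsf{EH}^{\mathcal O}$.

Tuples are coded by iterated Cantor pairing. For each arity this is a polynomially bounded bijection with $\Delta_0$ graph, and a code is at least as large as its entries. Arguments of $\alpha$ are called *positions*. The positions $\langle j,y\rangle$ form *part $j$* of the oracle.

**Theorem 2.1** (KPT [KPT91]). *If a universal theory proves $\forall\bar a\,\exists\bar x\,\forall y\,\varphi(\bar a,\bar x,y)$ with $\varphi$ open, then for some tuples of terms $\bar t_1,\dots,\bar t_r$ it proves $\bigvee_{i\le r}\varphi(\bar a,\bar t_i(\bar a,y_1,\dots,y_{i-1}),y_i)$.*

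**Definition 2.2.** A *$(d,S)$-formula* is a Boolean formula of depth at most $d$, built from constants and literals by AND and OR gates of fan-in at most $2^S$.

These formulas are closed under negation. Substituting $(d',S)$-formulas into a $(d,S)$-formula gives a $(d+d',S)$-formula. Every function of at most $S$ bits has a $(2,S)$-formula.

**Lemma 2.3.** *Let $f,g$ have decision trees of depth at most $t$. If $f\le g$ on all inputs with at most $2t$ ones, then $f\le g$ everywhere.*

*Proof.* Given an input, set to zero all variables that neither tree queries on it. Both values are unchanged. ∎

## 3 Fixed Points of Bounded-Depth Formulas

### 3.1 Random Projections

Let a finite set of variables be partitioned into *rows*. In a *$q$-projection*, each variable is *marked* with probability $q$ and each row is *live* with probability $q$, all independently. We then substitute:

- $1$ for an unmarked variable;
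- $0$ for a marked variable in a row that is not live;
- a new variable, one for each live row, for all marked variables of that row.

Let $F$ be a DNF with ordered terms, none of which mentions a variable twice. Its *canonical tree* under the projection repeats the following step. Find the first term in which no literal has been made false by the projection and the answers so far. If there is none, output $0$. If all its literals are true, output $1$. Otherwise query, in a fixed order, the rows of all its undetermined literals.

**Lemma 3.1.** *If $F$ has width at most $t$ and $q=1/(48t)$, then the canonical tree has depth at least $t$ with probability at most $2^{-t}$.*

This is a form of Håstad's second switching lemma [Hås87], phrased with projections as in [RST15]. We prove it in Appendix A.1.

### 3.2 The Fixed-Point Lemma

A bit will be encoded by the Sipser-type formula
$$G_{d,w}=\bigvee_{u_0}\bigvee_{u_1}\bigwedge_{v_1}\cdots\bigvee_{u_d}\bigwedge_{v_d}A(u_0,u_1,v_1,\dots,u_d,v_d),$$
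where all indices range below $2^{12w}$.

**Lemma 3.2.** *There is an absolute integer constant $c$ such that the following holds for all integers $d\ge1$ and $S\ge cd$. Let $X\subseteq Y$ be sets with $|Y|\le2^S$, and give each $y\in Y$ an integer weight with $\log S\le w(y)\le S$. Assume that*

- *$X$ has at most $2^w$ elements of each weight $w$;*
- *no element of $Y\setminus X$ is lighter than an element of $X$.*

*Let $A=(A_y)_{y\in Y}$ be disjoint blocks of variables, where $A_y$ is the input of $G_y:=G_{d,w(y)}$. For $x\in X$, let $C_x(A,B)$ be a $(d,S)$-formula in $A$ and further variables $B$.*

*Then there are $(cd,S^c)$-formulas in $B$ that compute a bit $b_x$ for each $x\in X$, and a label in $\{0,1,*\}$ for each variable of $A$, with the following property. For $e\in\{0,1\}^Y$, let $A[e]$ assign to each variable of $A_y$ its label, with $*$ replaced by $e_y$. Then, for every value of $B$:*

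1. *$G_y(A[e])=e_y$ for all $y$ and $e$;*
2. *$C_x(A[e],B)=b_x$ for all $x\in X$, whenever $e$ agrees with $b$ on $X$.*

For $X=Y$, the assignment $A[b]$ solves all the equations $G_x=C_x$. The case $X\ne Y$ is needed only in Section 7.

*Proof.* Put $t=S^2$ and $q=1/(48t)$. For large $c$, the number of variables in $A$ is at most $2^{S+12S(2d+1)}\le2^{S^2}$. In Steps 1–4 the value of $B$ is fixed.

**Step 1: random labels.** We shorten all the $G_y$ from the bottom, in $d$ passes. In each pass the rows are the input sets of the lowest AND gates. Apply a $q$-projection, and replace the variable of each live row by a variable standing for the OR gate above it. Suppose every row has a marked variable and each of these OR gates has a live row. Then each such gate computes its own variable, and two layers disappear.

After $d$ passes, each $y$ has $2^{12w(y)}$ variables left, which we call its *slots*. Choose one slot of each $y$ uniformly and independently. Replace it by $e_y$, and set the other slots to $0$.

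Let $\rho$ denote all these choices. It labels the variables of $A$, and we write $C_x^\rho(e)=C_x(A[e],B)$. Call $\rho$ *faithful* if the supposition above holds in every pass. A faithful $\rho$ satisfies (1). All fan-ins are at least $S^{12}$, so faithfulness fails with probability at most $2^{S^2}\exp(-S^{10}/48)$.

**Step 2: shallow trees.** Let $g$ be an OR gate of height $i$ in some $C_x$. Consider its children as functions of the variables left after $i-1$ passes. Let $F_g$ be the DNF that lists, in a fixed order, every term $\kappa$ of width at most $t$ with this property: some child of $g$ equals $1$ on all inputs that satisfy $\kappa$ and have at most $2t$ ones. For an AND gate, use the negated children.

If the children have decision trees of depth at most $t$, then $F_g$ computes $g$, or $\neg g$ for an AND gate. Indeed, each accepting path of a (negated) child gives a term of $F_g$. Conversely, each term implies a (negated) child by Lemma 2.3.

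Call $\rho$ *shallow* if, for every gate $g$ of every height $i$, the canonical tree of $F_g$ under pass $i$ has depth less than $t$. The DNF $F_g$ depends only on earlier passes. By Lemma 3.1, shallowness fails with probability at most $2^{S+dS+1}2^{-t}$. If $\rho$ is shallow, induction on height gives each $C_x$ a decision tree of depth at most $t$ over the slots.

**Step 3: only lighter elements matter.** Fix passes for which shallowness holds, and fix these trees, with no query repeated on a path. A run *consults* $y$ if it queries the chosen slot of $y$. We claim that, except with probability $2S^{-3}$ over the choice of slots,

> (∗) for all $x\in X$ and all $e$, the elements consulted by the tree of $C_x$ on $e$ have total weight at most $w(x)/2$.

Describe a run with $k$ consultations by listing their times and answers. There are at most $(2t)^k$ such lists. All other answers are $0$, so a list determines a path and $k$ distinct slots on it. The list can occur only if these slots belong to distinct elements and are all chosen. If the elements have total weight $\omega>w(x)/2$, this has probability
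$$2^{-12\omega}\le S^{-4k}\,2^{-4w(x)},$$
because $\omega\ge k\log S$. Summing over lists and over $k\ge1$ gives at most $2^{-4w(x)}$. Summing over $x$ gives at most $\sum_{w\ge\log S}2^{-3w}\le2S^{-3}$.

Under (∗), the function $C^\rho_x$ depends only on elements lighter than $x$, and these lie in $X$. Recursion on weight therefore gives a unique $b\in\{0,1\}^X$ with $C_x^\rho(b)=b_x$ for all $x\in X$.

**Step 4: computing $b$ in bounded depth.** For arbitrary $\rho$, let $V_x^\rho$ be the following statement:

> There are $Q\subseteq X$ with $x\in Q$ and $|Q|\le S$, and $\gamma:Q\to\{0,1\}$ with $\gamma(x)=1$, such that $C^\rho_{x'}(e)=\gamma(x')$ for all $x'\in Q$ and all $e\in\{0,1\}^Y$ that extend $\gamma$ and have at most $2S$ ones.

We claim that $V_x^\rho=b_x$ under (∗). Let $H(x')$ be the set consulted by the tree of $C_{x'}$ on $b$.

Suppose $b_x=1$, and let $Q$ be the closure of $\{x\}$ under $H$. Its total weight is at most $w(x)(1+\frac12+\frac14+\cdots)\le2S$, so $|Q|\le S$. The restriction of $b$ to $Q$ serves as $\gamma$.

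Conversely, let $Q,\gamma$ satisfy the statement. We show that $\gamma(x')=b_{x'}$ for $x'\in Q$, by induction on weight. Let $e$ equal $\gamma$ on $Q$, equal $b$ on $H(x')\setminus Q$, and vanish elsewhere. It has at most $2S$ ones. By the induction hypothesis it agrees with $b$ on $H(x')$. Hence $\gamma(x')=C^\rho_{x'}(e)=b_{x'}$.

**Step 5: choosing $\rho$ from $B$.** Say that $\rho$ *passes* for $B$ if:

- (i) $\rho$ is faithful and shallow;
- (ii) for all $x\in X$ and all $e$ with at most $2t$ ones, zeroing $e$ outside $X$ does not change $C_x^\rho(e)$;
- (iii) $C_x^\rho(V^\rho)=V_x^\rho$ for all $x\in X$, where $V^\rho$ is extended by zeros.

By Steps 1–4, for each $B$ a random $\rho$ passes with probability at least $1/2$. Moreover, every passing $\rho$ satisfies (1) and (2) with $b=V^\rho$. Indeed, (i), (ii) and Lemma 2.3 show that $C_x^\rho$ does not depend on $Y\setminus X$, and then (iii) gives (2).

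For fixed $\rho$, passing is expressed by an $(O(d),S^{O(1)})$-formula in $B$. To see this, note that each of the following ranges over $2^{S^{O(1)}}$ possibilities: gates, terms of width at most $t$, assignments with at most $2t$ ones, and pairs $(Q,\gamma)$. This gives such formulas for $V^\rho_x$, for (ii) and (iii), and for membership of a term in $F_g$. Faithfulness does not depend on $B$.

For shallowness, an initial path with $t$ queries in a canonical tree is specified by at most $t$ terms and $t$ answers. Given $\rho$, such a path occurs exactly when these terms belong to $F_g$ and, at each step, no earlier unfalsified term does. So the existence of such a path is an OR of ANDs of membership tests and their negations.

At most $m=2^{(d+1)S}$ variables of $B$ occur in the $C_x$. As in Adleman's argument [Adl78], draw $m+1$ independent copies of $\rho$. By a union bound, some outcome contains a passing $\rho$ for every $B$. Fix this list. Given $B$, use the labels and the bits $V^\rho_x$ of the first passing member. This selection adds constant depth. ∎

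From now on $c$ is the constant of Lemma 3.2.

## 4 Student-Teacher Games

### 4.1 Adaptivity

The *tower numbers* are $1,2,4,16,\dots$, where $N$ is followed by $2^N$. They can be recognised in linear time, so they form a $\Delta_0$ set. Let $z^+$ be the least tower number greater than $z$.

**Proposition 4.1.** *There is an oracle $\mathcal O$ and a computable map $\varphi\mapsto\varphi^*$ on $\Delta_0(\alpha)$ formulas such that, for all $z$ and all $\bar v\le z$,*
$$(\mathbb N,\mathcal O)\models\varphi^*(\bar v,z)\iff(\mathbb N,\mathcal O\cap[0,z^+))\models\varphi(\bar v,z^+).$$

The truncation at $z^+$ is essential. Without it, two applications of the map would give $\mathsf{EH}^{\mathcal O}=\mathsf{LinH}^{\mathcal O}$. A Student can nevertheless use the map twice, because the Teacher's answer carries it past $z^+$.

*Proof.* Enumerate the formulas as $\varphi_1,\varphi_2,\dots$. Compute $k_j\ge1$ such that, for all $N\ge1$ and $\bar v<2^N$, the value of $\varphi_j(\bar v,2^N)$ is given by a $(k_j,N)$-formula in the oracle bits. Put
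$$D_0=0,\qquad d_j=k_j+D_{j-1},\qquad D_j=D_{j-1}+cd_j+2.$$
The *$j$-block* of $x$ consists of the positions $\langle j,\langle x,\bar u\rangle\rangle$, where $\bar u$ ranges over the indices of $G_{d_j,|x|}$. These positions are polynomially bounded in $x$. So the value of $G_{d_j,|x|}$ on the block is defined by a $\Delta_0(\alpha)$ formula $\mathsf{Dec}_j(x)$.

Leave $0$ out of $\mathcal O$. For each tower number $N$ in turn, we define $\mathcal O$ on $[N,2^N)$, with the smaller positions already fixed. Put $S_j=N^{c^{j-1}}$. We treat $j=1,2,\dots$ for as long as $N\ge cd_j$. Before treating $j$, the bits of parts $1,\dots,j-1$ in the interval are given by $(D_{j-1},S_j)$-formulas in its remaining bits.

Let $X=Y$ be the set of $x\ge S_j$ whose $j$-block lies below $2^N$, with weights $w(x)=|x|$. Set all other bits of part $j$ in the interval to $0$. For $x=\langle\bar v,z'\rangle\in X$, let $C_x$ express $\varphi_j(\bar v,2^N)$ over the oracle truncated at $2^N$, with the formulas for the earlier parts substituted. This is a $(d_j,S_j)$-formula.

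Lemma 3.2 gives the $j$-blocks as $(cd_j+2,S_{j+1})$-formulas in the bits that still remain. For every value of those bits, $\mathsf{Dec}_j(x)=C_x$ holds for all $x\in X$. Substituting these formulas into the earlier ones maintains the invariant and preserves the earlier equations. After the last $j$, set the remaining bits to $0$.

To define $\varphi_j^*$, let $N\le z<2^N$ and $\bar v\le z$. Put $x=\langle\bar v,z^{c^j}\rangle$, so that $x\ge S_j$. The value $\mathsf{Dec}_j(x)$ is the required one unless $j$ was not treated for $N$, or the $j$-block of $x$ reaches $2^N$. In both exceptional cases, and for $z=0$, we have $z^+\le(z+2)^K$ for a constant $K$ computable from $j$.

So $\varphi_j^*$ first looks for a tower number in $(z,(z+2)^K]$. If there is one, it evaluates the right-hand side directly. Otherwise it returns $\mathsf{Dec}_j(x)$. ∎

*Proof of Theorem 1.2.* Take the oracle of Proposition 4.1. Given $\theta$, compute $k\ge1$ such that $\theta(x,y,p)$ depends only on positions below $(x+y+p+2)^k$. Call $y$ a *bound* if $\forall x'\le u\,\exists y'\le y\,\theta(x',y',p)$. Let $\varphi(x,u,p,w)$ be
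$$\forall y\le w\,\big[(u+y+p+2)^k\le w\land\theta(x,y,p)\to y\text{ is a bound}\big].$$
For $x\le u$, truncating the oracle at $w$ does not affect this formula. Some $x\le u$ always satisfies it: take an $x$ with no witness, or else one whose least witness is largest.

Given $z\ge u,p$, the Student asks the least $x\le u$ with $\varphi^*(x,u,p,z)$. Any answer $y$ is then a bound, or satisfies $(u+y+p+2)^k>z^+$.

The Student uses $z_1=a+u+p+2$ in the first round and $z_2=(z_1+y_1)^k$ in the second. If either answer is a bound, it wins. Otherwise $z_2>z_1^+>a$, and hence
$$(z_1+y_1+y_2)^k>z_2^+\ge2^{z_1^+}>2^a.$$
So the second disjunct of $\mathsf{Goal}$ holds. ∎

### 4.2 Parallelism

As in [JT26], we turn a Student that is too efficient into an algorithm whose advice consists of other instances and their answers. The prediction rule is the halving algorithm (see [Lit88]). Related advice arguments appear in [ABG03].

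*Proof of Theorem 1.3.* Suppose that, relative to $\mathcal O$, every $\theta$ has a winning parallel one-round Student. We first show that every $L\in\mathsf{EH}^{\mathcal O}$ is in $\mathsf{PH}^{\mathcal O}/\mathsf{poly}$.

Let $p$ have binary expansion $1\xi_1\cdots\xi_n$ with $\xi_i\in\{0,1\}^n$. Let $\chi(p)<2^n$ have the bits $L(\xi_1),\dots,L(\xi_n)$. By padding and Wrathall's theorem, there are $\ell\ge1$ and $\psi\in\Delta_0(\alpha)$ such that, for $x<2^n$, we have $x=\chi(p)$ exactly when $\psi(x,p,2^{p^\ell})$. The condition
$$y\ge2^{p^\ell}\ \land\ \big(\psi(x,p,2^{p^\ell})\to y\ge2^{p^{2\ell}}\big)$$
is expressed by a $\Delta_0(\alpha)$ formula $\theta(x,y,p)$.

Play its game with $u=2^n-1$ and $a=p^{2\ell}$. If the Student does not ask $\chi(p)$, the Teacher can answer every query with $2^{p^\ell}$. For large $n$ this gives $w<2^{p^{2\ell}}$, and the Student loses. So the list of queries contains $\chi(p)$. This list has size $n^{O(1)}$ and is computable in polynomial time with an oracle from $\mathsf{PH}^{\mathcal O}$.

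Predict $L(\xi_i)$ by a majority vote among the list members that agree with $\chi(p)$ on the first $i-1$ bits. Each error removes at least half of the voters, and $\chi(p)$ is never removed. So there are $O(\log n)\le n/3$ errors.

A *hint* consists of $i$, the strings other than $\xi_i$, and the bits $L(\xi_1),\dots,L(\xi_{i-1})$. Given any distribution $\mu$ on $\{0,1\}^n$, draw the strings independently from $\mu$ and draw $i$ uniformly. By averaging, some hint gives error at most $1/3$ under $\mu$. By the minimax theorem, some distribution on hints gives error at most $1/3$ on every input. A majority over $O(n)$ suitably sampled hints is then correct on all inputs of length $n$. Thus $L\in\mathsf{PH}^{\mathcal O}/\mathsf{poly}$.

The class $\mathsf{DTIME}^{\mathcal O}(2^{O(n)})$ contains a set that is hard for $\mathsf{PH}^{\mathcal O}$ under polynomial-time reductions. Applying the above to this set, and then to arbitrary $L$, gives a single $j$ with $\mathsf{EH}^{\mathcal O}\subseteq\Sigma_j^{p,\mathcal O}/\mathsf{poly}$.

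Kannan's diagonalisation [Kan82] refutes this. At each large length $n$, take the first truth table that has no circuit with $2^{n/2}$ wires and gates for a fixed $\Sigma_j^{p,\mathcal O}$-complete set. The resulting language is in $\mathsf{EH}^{\mathcal O}$. ∎

## 5 The Witnessing Theorem

*Proof of Theorem 1.4.* Suppose $T$ proves that a given Student is winning. Work in a model of $T$ in which $2^a$ does not exist, and assume $\forall x\le u\,\exists y\,\theta(x,y,p)$. The Student's questions exist by $I\Delta_0(\alpha)$, and each has an answer. So $\mathsf{Goal}(a,u,p,w)$ holds for some $w$. Its second disjunct is false, and its first is the conclusion of $\mathsf{Coll}_\theta$.

Conversely, suppose $T+\neg\exp\vdash\mathsf{Coll}_\theta$. Then
$$T\vdash\forall a,u,p\ \exists x,w\ \forall y\ \big[(x\le u\land\neg\theta(x,y,p))\lor\mathsf{Goal}(a,u,p,w)\big].$$
Add function symbols for bounded minimisation of all $\Delta_0(\alpha)$ formulas. This extension by definitions is universally axiomatisable, and in it every bounded formula is equivalent to an open one. Its terms have $\Delta_0(\alpha)$ graphs and are provably bounded by polynomials.

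Theorem 2.1 gives terms $s_i,t_i$ in $a,u,p,y_1,\dots,y_{i-1}$ for which the theory proves
$$\bigvee_{i\le r}\big[(s_i\le u\land\neg\theta(s_i,y_i,p))\lor\mathsf{Goal}(a,u,p,t_i)\big].$$
In round $i$ let the Student ask $s_i$ if $s_i\le u$, and $0$ otherwise. If all questions are answered, then $\mathsf{Goal}(a,u,p,t_i)$ holds for some $i$. Choose $k$ so that the final $w$ provably bounds every $t_i$. Since $\mathsf{Goal}$ is monotone in $w$, the Student is provably winning. ∎

## 6 Provability of Collection

*Proof of Theorem 1.5.* Let $T$ consist of $I\Delta_0(\alpha)$ and, for each $\theta$, the sentence saying that the Student from Theorem 1.2 is winning. These $\Pi_1(\alpha)$ axioms are recursively enumerable, so Craig's padding gives a recursive $\Pi_1(\alpha)$ axiomatisation. They hold in $(\mathbb N,\mathcal O)$, so $T$ is consistent. By Theorem 1.4, $T+\neg\exp$ proves every $\mathsf{Coll}_\theta$. Instances with several parameters reduce to these by pairing. ∎

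The next proof applies the Skolem hull argument of [Koł16] to the truncated oracle.

*Proof of Theorem 1.6.* Let $P$ be $\mathsf{PA}(\alpha)$ together with the equivalences of Proposition 4.1. It is recursively enumerable and holds in $(\mathbb N,\mathcal O)$. Let $T'$ be its set of $\Pi_1(\alpha)$ consequences.

Take $M\models T'$ and $a\in M$ such that $2^a$ does not exist in $M$. By compactness, $M$ has a $\Delta_0(\alpha)$-elementary extension $\mathcal N\models P$. In $\mathcal N$, the number $2^a$ lies above $M$.

Choose $z\in M$ with $z\ge a^+$ if there is one, and put $z=a$ otherwise. In both cases $w:=z^+$ lies above $M$. Let $\mathcal N'$ be $\mathcal N$ with $\alpha$ truncated at $w$. Let $K$ be the closure of $M\cup\{w\}$ in $\mathcal N'$ under $+$, $\cdot$ and bounded minimisation of $\Delta_0(\alpha)$ formulas. Then $K$ is a $\Delta_0(\alpha)$-elementary substructure of $\mathcal N'$. So it satisfies $I\Delta_0(\alpha)$, and it properly extends $M$.

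Let $v\in K$ lie below some element of $M$. In $\mathcal N'$, it is the unique solution of a bounded formula $\varphi(v,\bar m,w)$ with $\bar m\in M$. Choose $z'\in M$ above $z$, $v$ and $\bar m$. Then $(z')^+=w$, so $v$ is the unique solution of $\varphi^*(v,\bar m,z')$ in $\mathcal N$ that is at most $z'$. By elementarity $v\in M$. Hence $K$ is an end extension of $M$. ∎

## 7 Fractional-Exponential Speed-Ups

Define $E(r)=1+r$ for $0\le r\le1$, and $E(r+1)=2^{E(r)}$. Let $h=E^{-1}$ and $\exp_\delta(m)=E(h(m)+\delta)$. For $0<\delta\le1$, the function $\lceil\exp_\delta\rceil$ is fractional-exponential. For fixed $\delta>0$, the value $E(r+\delta)$ eventually exceeds every fixed power of $E(r)$ (Appendix A.2).

A function of the oracle is *$(d,r)$-local* if it has a $(d,E(r))$-formula reading only positions of length at most $E(r)$.

### 7.1 Encoding One Level

The oracle can no longer be cut into independent intervals. Instead, we fix the value of each computation before deciding the longer codes that it reads.

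**Proposition 7.1.** *Fix $j,d$ and $\varepsilon,\delta>0$ with $\varepsilon+3\delta\le1$. Let $A$ denote part $j$ and let $B$ denote the later parts. Suppose each $C_x(A,B)$, for $x\ge1$, is $(d,h(|x|)+\varepsilon)$-local. Then there are constants $m,d'$, a $\Delta_0(\alpha)$ formula $\mathsf{Dec}$ reading only $A$, and a map $\Phi$, such that for $|x|\ge m$:*

1. *$\mathsf{Dec}(x)=C_x(A,B)$ whenever $A=\Phi(B)$;*
2. *this common value is a $(d',h(|x|)+\varepsilon+3\delta)$-local function of $B$.*

*Proof.* Take $s_0$ large and put $m=\lceil E(s_0\delta)\rceil$. For $s\ge s_0$ let
$$W_s=\{x:s\delta\le h(|x|)<(s+1)\delta\},\qquad R=\lceil\varepsilon/\delta\rceil+1.$$
Give each $x$ with $|x|\ge m$ a tree of depth $R$, in which the children of each internal node are indexed by the inputs of $G_{d+2,|x|}$. Its leaves are the positions $\langle j,\langle x,\text{address}\rangle\rangle$. The formula $\mathsf{Dec}(x)$ evaluates $G_{d+2,|x|}$ at every internal node and returns the result at the root. Set the unused positions of part $j$ to $0$. For $x\in W_s$, the formula $C_x$ reads only trees from sets $W_{s'}$ with $s'<s+R$.

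Every root will receive a bit, and every other node a label in $\{0,1,*\}$. The *value* of a node is its bit or label, except that a node labelled $*$ takes the value of its parent. The values of the leaves define $\Phi(B)$.

Stage $s\ge s_0$ assigns bits to the roots of $W_s$. For each $0\le i<R$, it also labels the nodes of depth $i+1$ in the trees of $W_{s+i}$. Nodes that would be labelled at a stage below $s_0$ receive $*$.

At stage $s$, apply Lemma 3.2 with depth $d+2$ and $S=\lceil E((s+2)\delta+\varepsilon)\rceil^2$. Let $Y$ consist of the nodes of depth $i$ in the trees of $W_{s+i}$, for $0\le i<R$, and let $X$ be the roots of $W_s$. A node in the tree of $x$ has weight $|x|$, and its block is its set of children.

Each relevant leaf is a function of at most $2R+1$ bits: earlier outputs, and at most one variable of these blocks. So $C_x$ becomes a $(d+2,S)$-formula, whose further variables are $B$ and the outputs of earlier stages. For large $s_0$, all weights are at most $\sqrt S$, and
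$$|Y|\le2^{O(dR\sqrt S)}\le2^S,\qquad S^c\le E((s+3)\delta+\varepsilon)\le2^{E(s\delta)}.$$
The last inequality shows that all weights are at least $\log S$. The two conditions on $X$ are immediate. The lemma now supplies the bits and labels of stage $s$.

By part (1) of the lemma, the value of each internal node equals $G_{d+2,|x|}$ applied to the values of its children. This also holds where all children received $*$ initially. So $\mathsf{Dec}(x)=b_x$. Part (2) of the lemma, with $e$ the final values of the nodes of $Y$, gives $C_x=b_x$. This proves (1).

For (2), put $L=E((s+3)\delta+\varepsilon)$. By induction, the outputs of stage $s'$ depend only on positions of $B$ of length at most $E((s'+1)\delta+\varepsilon)$. If $s'\le s-1/\delta$, there are at most $L$ such positions, so these outputs have $(2,L)$-formulas.

The outputs of each remaining stage up to $s$ have $(c(d+2),L)$-formulas in $B$ and earlier outputs. Substitution gives $b_x$ a $(d',L)$-formula with $d'=c(d+2)\lceil1/\delta\rceil+2$. Since $s\delta\le h(|x|)$, this proves (2). ∎

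### 7.2 Encoding All Levels

*Proof of Theorem 1.7.* Put $\delta_j=2^{-j}/5$ and $\varepsilon_j=1-2^{-j}$, so that $\varepsilon_j=\varepsilon_{j-1}+5\delta_j$. Part $0$ stays empty. Enumerate the $\Sigma_j$ oracle machines with binary branching. Write each $x\ge2$ as $2^{|x|-1}+2p+i$ with $i\in\{0,1\}$, and define a function $U_{j,x}$ of the oracle:

- if $i=0$, it is the bit at position $p$;
- if $i=1$ and $p=\langle e,z\rangle$, it says that the $e$-th $\Sigma_j$ machine accepts $z$ within $\exp_{\delta_j}(|x|)$ steps.

This function is $(j+2,h(|x|)+\delta_j)$-local. Use one gate layer for each block of choices, and a DNF for the resulting deterministic computation.

By induction on $j$ we construct a formula $\mathsf{Dec}_j$, constants $m_j,d_j,r_j$, and a map $\Psi_j$ that determines parts $1,\dots,j$ from the later parts, such that:

- (a) for every value of the later parts, $\mathsf{Dec}_i(x)=U_{i,x}$ whenever $1\le i\le j$ and $|x|\ge m_i$;
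- (b) for $r\ge r_j$, the bit at each position of length at most $E(r)$ is a $(d_j,r+\varepsilon_j)$-local function of the later parts.

The case $j=0$ is trivial. For $j\ge1$, let $C_x$ be $U_{j,x}$ with $\Psi_{j-1}$ substituted. For large $x$ it is $(j+2+d_{j-1},h(|x|)+\varepsilon)$-local, where $\varepsilon=\varepsilon_{j-1}+\delta_j$. Replace it by $0$ for the finitely many other $x$.

Apply Proposition 7.1 with $\delta=\delta_j$. Let $\mathsf{Dec}_j$ be its decoding formula, put $d_j=d'$, and take $m_j\ge m$ beyond the exceptional lengths. Let $\Psi_j$ compute part $j$ by $\Phi$ and then the earlier parts by $\Psi_{j-1}$. This gives (a).

For (b), let $|p|\le E(r)$ and consider $x=2^{\ell-1}+2p$ with $\ell=\lfloor E(r)\rfloor+2$. For large $r$ we have $\ell\ge m_j$ and $h(\ell)\le r+\delta_j$. The bit at $p$ is the value of $C_x$. By Proposition 7.1(2), it is $(d_j,r+\delta_j+\varepsilon+3\delta_j)$-local, and the second parameter equals $r+\varepsilon_j$.

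Each equation $\mathsf{Dec}_j(x)=U_{j,x}$ with $|x|\ge m_j$ involves finitely many oracle bits. By (a), any finitely many of them have a common solution. By compactness, some oracle $\mathcal O$ satisfies them all.

Finally, let $f=\lceil\exp_{\delta_j/2}\rceil$, and suppose the $e$-th $\Sigma_j$ machine runs in time $f^{O(1)}$ with oracle $\mathcal O$. For large $z$, it accepts $z$ exactly when $\mathsf{Dec}_j(2^{|p|+1}+2p+1)$ holds, where $p=\langle e,z\rangle$. So its language is in $\mathsf{LinH}^{\mathcal O}$. ∎

## A Auxiliary Calculations

### A.1 The Switching Lemma

*Proof of Lemma 3.1.* We use Razborov's encoding method, as presented in [Tha22]. Call a projection $\pi$ *bad* if its canonical tree has depth at least $t$. For bad $\pi$, fix a path and keep its first $t$ queries. Let $\kappa_1,\dots,\kappa_k$ be the terms processed along it, and let $R_i$ be the set of rows queried for $\kappa_i$. Let $P_i$ be the set of marked variables in these rows that occur positively in $\kappa_i$. Put $p=\sum_i|P_i|$.

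Obtain $\pi'$ from $\pi$ by unmarking every $P_i$ and making the rows of every $R_i$ not live. Then
$$\Pr[\pi]=\Big(\frac q{1-q}\Big)^{t+p}\Pr[\pi']\le(2q)^{t+p}\Pr[\pi'].$$
Under $\pi'$, all literals of $\kappa_i$ in rows of $R_i$ are true. The positive ones are now unmarked. The negative ones were marked, since $\kappa_i$ had not been falsified, and they remain marked in rows that are not live.

For each $i$, write one record for each row of $R_i$ and one for each variable of $P_i$. A record contains:

- the place in $\kappa_i$ of that variable, or of a variable of that row;
- one of three types: a row answered $0$, a row answered $1$, or a member of $P_i$;
- a bit saying whether it is the last record for $\kappa_i$.

There are at most $(6t)^{t+p}$ such sequences.

The sequence and $\pi'$ determine $\pi$. Suppose the changes for $\kappa_1,\dots,\kappa_{i-1}$ have been undone and their answers substituted. The remaining changes affect only literals that were undetermined when $\kappa_i$ was selected, and they falsify no literal of $\kappa_i$. So $\kappa_i$ is the first unfalsified term. Its records then give $R_i$, $P_i$ and the answers.

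Summing over $\pi'$ and the sequences, the probability of a bad projection is at most
$$\sum_{p\ge0}(12qt)^{t+p}=\tfrac43\cdot4^{-t}\le2^{-t}.\qquad∎$$

### A.2 Growth of Fractional Exponentials

The function $E$ is continuous and increasing, and $E'=1$ on $(0,1)$. Away from the integers,
$$E'(r+1)=(\ln2)\,2^{E(r)}E'(r)\ge(2\ln2)\,E'(r).$$
Since $2\ln2>1$, we get $E(r+\delta)-E(r)\to\infty$ for each fixed $\delta>0$. Therefore
$$\frac{\log E(r+2+\delta)}{\log E(r+2)}=2^{E(r+\delta)-E(r)}\to\infty,$$
which is the estimate used in Section 7.
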